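\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{theoremN}{Theorem}
\renewcommand{\thetheoremN}{\Alph{theoremN}}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bC{\mathbb C}
\newcommand\bP{\mathbb P}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cQ{\mathcal Q}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\cV{\mathcal V}
\newcommand\wL{\widetilde L}
\newcommand\wX{\widetilde X}
\DeclareMathOperator{\Aut}{Aut}
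\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\title{Boundaries of compactified symplectic leaves via incidence varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cE$ be a sum of two line bundles of degrees $d'>d\ge 2$ on an elliptic
curve $E$. Chirvasitu compactified the Feigin--Odesskii symplectic leaf
$L(\cE)$ to a projective variety $\wL(\cE)$, proved that the boundary $Y$ is an
anticanonical divisor, described its normalization, and showed that $Y$ is
normal exactly when $d=2$. We give a short proof of that theorem. The
normalization is cut out of $E\times\wL(\cE)$ by two equations. Restricting the
equations to a copy of $E$ gives the fibers of the normalization map, and
multiplying their divisor classes gives the class of $Y$.

The same construction recovers, for $d=2$, the type of the Hirzebruch surface
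$\wL(\cE)$ and the criterion for $L(\cE)$ to be affine.
\end{abstract}

\noindent{\em Key words: elliptic curve; vector bundle; symplectic leaf;
anticanonical divisor; incidence variety; normalization; resultant; Hirzebruch
surface}

\medskip
\noindent MSC 2020: 14H60; 14H52; 14C17; 14J26; 53D17

\tableofcontents

\section*{Introduction}

This note gives a simpler proof of the main theorem of \cite{chi}. We begin with
the setting of that theorem.

Fix a complex elliptic curve $E$ and a line bundle $\cL$ on it of degree at
least $3$. The projective space $\bP\Ext^1(\cL,\cO_E)$ of non-split extensions
\[
  0\to\cO_E\to\cE\to\cL\to 0
\]
carries a Poisson structure, due to Feigin--Odesskii \cite{fo} and Polishchuk
\cite{pol}. Its symplectic leaves are the loci $L(\cE)$ on which the middle term
has a fixed isomorphism class. This was stated in \cite{fo} and proved by
Chirvasitu, Kanda and Smith \cite{cks}, who identify each leaf with a geometric
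quotient
\begin{equation}\label{eq:leaf}
  L(\cE)\cong X(\cE)/\Aut(\cE),\qquad
  X(\cE):=\{\text{nowhere vanishing sections of }\cE\}.
\end{equation}
Nothing below uses the Poisson structure, so \eqref{eq:leaf} can be read as the
definition of $L(\cE)$.

Suppose now that $\cE=\cN\oplus\cN'$, for line bundles of degrees
\[
  2\le d:=\deg\cN<d':=\deg\cN'.
\]
The {\it complete homological leaf} of \cite{chi} is
\[
  \wL(\cE):=\wX(\cE)/\Aut(\cE),\qquad
  \wX(\cE):=\{\text{sections of $\cE$ with trivial stabilizer in }\Aut(\cE)\}.
\]
It is a smooth projective variety containing $L(\cE)$ as an open subset
(Proposition~\ref{pr:quot}). We write
\[
  Y:=\wL(\cE)\setminus L(\cE)
\]
for the boundary, with its reduced structure. The following result is
\cite[Theorem A]{chi}, whose precise form is \cite[Theorem 2.10 and Proposition
4.12]{chi}. All parts of that precise form are proved in Theorem~\ref{th:main}.

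\begin{theoremN}[Chirvasitu]\label{th:A}
The boundary $Y$ is an anticanonical divisor in $\wL(\cE)$. Its normalization is
an explicit $\bP^{d-2}$-bundle over a $\bP^{d-2}$-bundle over $E$, and the
normalization map is an isomorphism if and only if $d=2$.
\end{theoremN}

The proof rests on the incidence variety
\[
  Y'=\{(z,[s,s'])\ |\ s(z)=0,\ s'(z)=0\}\subset E\times\wL(\cE),
\]
where $s$ and $s'$ are the two components of a section of $\cE$. This is the
classical device for studying resultants \cite[Chapter 3]{gkz}, and here it
does three things.
\begin{itemize}
\item The equations are linear in $s$ and $s'$, so $Y'$ is a tower of projective
  bundles over $E$.
\item The fiber of $Y'\to Y$ over $[s,s']$ is the zero scheme of $(s,s')$. This
  settles every claim about the normalization.
\item The class of $Y'$ is a product of two divisor classes. Pushing the product
  forward gives the class of $Y$ in one line.
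\end{itemize}

For $d=2$ the incidence variety is $E$ itself, and this leads quickly to
\cite[Theorem B]{chi} as well. Write $\Sigma_e$ for the Hirzebruch surface
$\bP(\cO_{\bP^1}\oplus\cO_{\bP^1}(e))$.

\begin{theoremN}[Chirvasitu]\label{th:B}
If $d=2$ then $\wL(\cE)\cong\Sigma_e$, where
\[
  e=\begin{cases}
    1&\text{if $d'$ is odd},\\
    2&\text{if $\cN'$ is a tensor power of $\cN$},\\
    0&\text{otherwise}.
  \end{cases}
\]
For $e\le 1$ the divisor $Y$ is very ample and $L(\cE)$ is affine. For $e=2$ the
divisor $Y$ is not ample and $L(\cE)$ is not quasi-affine.
\end{theoremN}

Section~\ref{se:prelim} records the textbook facts needed for
Theorem~\ref{th:A}. Section~\ref{se:leaf} constructs $\wL(\cE)$ and proves both
theorems, without assuming any result of \cite{chi}. Section~\ref{se:lit}
compares the argument with earlier work. The separate theorem on secant varieties
\cite[Theorem C]{chi} is not discussed here.

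\section{Divisors on projective bundles}\label{se:prelim}

Projectivizations parametrize lines. We omit pullbacks from the notation for
bundles and divisor classes.

\begin{lemma}\label{le:pb}
Let $\cV$ be a vector bundle of rank $r\ge 2$ on a smooth variety $S$, and put
$\xi:=c_1(\cO_{\bP\cV}(1))$.
\begin{enumerate}[(a)]
\item The anticanonical class of $\bP\cV$ is $r\xi+c_1(\cV)-K_S$.
\item If $\varphi:\cV\to\cA$ is a surjection onto a line bundle, then the zero
  scheme of the composite $\cO_{\bP\cV}(-1)\to\cV\to\cA$ is $\bP(\ker\varphi)$.
  It is a $\bP^{r-2}$-bundle over $S$ and a divisor of class $c_1(\cA)+\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take determinants in the Euler sequence
$0\to\cO\to\cV\otimes\cO_{\bP\cV}(1)\to\cT_{\bP\cV/S}\to0$. For (b), choose local
trivializations in which $\varphi$ is the first coordinate.
\end{proof}

We also use the push-forward of cycles along a proper morphism $p$
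\cite[\S1.4]{ful}. It respects rational equivalence. For an irreducible
subvariety $Z$ it sends $[Z]$ to $[p(Z)]$ if $Z\to p(Z)$ is birational, and to
$0$ if $\dim p(Z)<\dim Z$.

\section{The complete leaf and its boundary}\label{se:leaf}

\begin{notation}
Write $\cN=\cO_E(D)$ and $\cN'=\cO_E(D')$, and set
\[
  V:=H^0(\cN),\qquad V':=H^0(\cN'),\qquad W:=H^0(\cN'\otimes\cN^{-1}).
\]
By Riemann--Roch these spaces have dimensions $d$, $d'$ and $d'-d$, and both
$\cN$ and $\cN'$ are globally generated. For $0\ne s\in V$, multiplication by $s$
identifies $W$ with the subspace $sW\subset V'$ of sections vanishing on the
zero divisor $(s)_0$. The quotients $V'/sW$ are thus the fibers of a rank-$d$
bundle $\cQ$ on $\bP V$:
\begin{equation}\label{eq:Q}
  0\to W\otimes\cO_{\bP V}(-1)\to V'\otimes\cO_{\bP V}\to\cQ\to0.
\end{equation}
Put
\[
  P:=\bP\cQ,\qquad h:=c_1(\cO_{\bP V}(1)),\qquad \zeta:=c_1(\cO_{\bP\cQ}(1)).
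\]
A pair $(s,s')\in V\oplus V'$ with $s\ne0$ and $s'\notin sW$ determines a point
$[s,s']\in P$, namely the line spanned by $s'$ in $V'/sW$.
\end{notation}

Since $c_1(\cQ)=(d'-d)h$ by \eqref{eq:Q} and $-K_{\bP V}=dh$,
Lemma~\ref{le:pb}(a) gives
\begin{equation}\label{eq:K}
  -K_P=d\zeta+d'h.
\end{equation}

We next check that $P$ is the complete leaf, as in \cite[Theorem 2.5]{chi}.

\begin{proposition}\label{pr:quot}
We have $\wX(\cE)=\{(s,s')\ |\ s\ne0,\ s'\notin sW\}$, and $(s,s')\mapsto[s,s']$
is a Zariski locally trivial principal $\Aut(\cE)$-bundle $\wX(\cE)\to P$. Thus
$\wL(\cE)=P$, and $Y$ is the set of those $[s,s']$ for which $s$ and $s'$ have a
common zero.
\end{proposition}
\begin{proof}
Since $\Hom(\cN',\cN)=0$, the automorphisms of $\cE$ are the triples
$(a,b,w)\in\bC^\times\times\bC^\times\times W$, acting by
\[
  (s,s')\mapsto(as,\ bs'+sw).
\]
Every $(a,1,0)$ fixes $(0,s')$, and every $(1,b,(1-b)w)$ fixes $(s,sw)$. For all
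remaining pairs $(s,s')$ the linear map
\begin{equation}\label{eq:orbit}
  \bC\oplus\bC\oplus W\to V\oplus V',\qquad (a,b,w)\mapsto(as,\ bs'+sw)
\end{equation}
is injective, so the stabilizer is trivial. The orbit of such a pair is the
fiber of $\wX(\cE)\to P$ through it. Locally on $P$ we can choose
representatives $(s,s')$ regularly, by lifting generators of the two
tautological line bundles. Then \eqref{eq:orbit} becomes an embedding of vector
bundles, and restricting it to $ab\ne0$ trivializes $\wX(\cE)\to P$.

Finally, a pair with $s=0$ or $s'\in sW$ has a common zero. Hence $X(\cE)$ is an
invariant open subset of $\wX(\cE)$, and the description of $Y$ follows.
\end{proof}

\subsection{General $d$: the incidence variety}

We impose the equations $s(z)=0$ and $s'(z)=0$ in turn, applying
Lemma~\ref{le:pb}(b) each time.

First apply it to the evaluation map $V\otimes\cO_E\to\cN$. We find that the
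scheme
\[
  B:=\{(z,[s])\ |\ s(z)=0\}\subset E\times\bP V
\]
is a $\bP^{d-2}$-bundle over $E$ and a divisor of class $D+h$.

On $B$, evaluation at $z$ is a surjection $V'\otimes\cO_B\to\cN'$ that kills
$sW$. It therefore induces an exact sequence of vector bundles on $B$,
\begin{equation}\label{eq:ev}
  0\to\cK\to\cQ\to\cN'\to0,\qquad \cK_{(z,[s])}=H^0(\cN'(-z))/sW.
\end{equation}
Applying the lemma to this surjection, we obtain
\begin{equation}\label{eq:chain}
  Y':=\bP\cK\ \subset\ B\times_{\bP V}P\ \subset\ E\times P.
\end{equation}
The middle term is the divisor in $E\times P$ with equation $s(z)=0$ and class
$D+h$. Within it, $Y'$ is the divisor with equation $s'(z)=0$ and class
$D'+\zeta$. As a $\bP^{d-2}$-bundle over $B$, the scheme $Y'$ is smooth,
irreducible and projective, of dimension $2d-3=\dim P-1$.

\begin{theorem}\label{th:main}
Let $\nu:Y'\to P$ be the restriction of the projection $p:E\times P\to P$.
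\begin{enumerate}[(a)]
\item The morphism $\nu$ is finite with image $Y$. The maximal length of its
  fibers is $d-1$, and is attained by a reduced fiber.
\item The morphism $\nu:Y'\to Y$ is the normalization of $Y$.
\item It is an isomorphism if and only if $d=2$, in which case $Y\cong E$.
\item $Y$ is an irreducible anticanonical divisor in $P$.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf (a)} Restricting the two equations in \eqref{eq:chain} to
$E\times\{[s,s']\}$ gives an equality of schemes
\begin{equation}\label{eq:fiber}
  \nu^{-1}([s,s'])=(s)_0\cap(s')_0\subset E.
\end{equation}
So $\nu$ has image $Y$, and it is finite because it is projective with finite
fibers. As $s'\notin sW$, the fiber \eqref{eq:fiber} is a proper subscheme of
$(s)_0$ and has length at most $d-1$.

By Bertini's theorem some $s\in V$ has $d$ distinct zeros $z_1,\dots,z_d$. The
evaluation map
\[
  V'/sW\to\bigoplus_{i=1}^d\cN'|_{z_i}
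\]
is an injection between $d$-dimensional spaces, so the values $s'(z_i)$ can be
prescribed freely. Hence every proper subset of $\{z_1,\dots,z_d\}$, with its
reduced structure, occurs as a fiber of $\nu$.

\medskip
{\bf (b)} Since $d\ge2$, the previous sentence provides a point $y\in Y$ whose
fiber has length $1$. By Nakayama's lemma the inclusion
$\cO_Y\subset\nu_*\cO_{Y'}$ is an equality near any such point. Thus
$\nu:Y'\to Y$ is birational. It is also finite and $Y'$ is smooth, so it is the
normalization.

\medskip
{\bf (c)} If $d>2$ then $\nu$ is not injective, by (a). If $d=2$ then all fibers
over $Y$ have length $1$, so $\cO_Y=\nu_*\cO_{Y'}$ everywhere and
$Y\cong Y'\cong B\cong E$.

\medskip
{\bf (d)} By (a), $Y$ is an irreducible divisor, and by (b) its class is
$p_*[Y']$. From \eqref{eq:chain} we get
\[
  [Y]=p_*\big((D+h)(D'+\zeta)\big)=p_*(D\zeta)+p_*(D'h)=d\zeta+d'h.
\]
Here $DD'=0$ because $E$ is a curve, $p_*(h\zeta)=0$ because $h\zeta$ is pulled
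back from $P$, and the last equality holds because $p$ maps each
$\{z\}\times P$ isomorphically onto $P$. By \eqref{eq:K}, $[Y]=-K_P$.
\end{proof}

This proves Theorem~\ref{th:A}.

\begin{remark}
The proof also locates the singularities of $Y$: they are the points $[s,s']$
for which \eqref{eq:fiber} has length at least $2$. Indeed, $Y$ is locally
isomorphic to the smooth variety $Y'$ where the length is $1$, and conversely
normalization is an isomorphism over the smooth locus.
\end{remark}

\subsection{Degree two: a double cover of the line}

\begin{proof}[Proof of Theorem~\ref{th:B}]
For $d=2$ the projection $q:E\cong B\to\bP V\cong\bP^1$ is a double cover with
fibers $(s)_0$, so $q^*\cO(1)\cong\cN$. The surjection in \eqref{eq:ev} is
adjoint to a map $\cQ\to q_*\cN'$ of rank-$2$ bundles. Over $[s]$ this map is
the injection $V'/sW\to H^0(\cN'|_{(s)_0})$, so it is an isomorphism. The
projection formula now gives
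\[
  H^0(\bP^1,\cQ(-j))\cong H^0(E,\cN'\otimes\cN^{-j}).
\]
Write $\cQ\cong\cO(a)\oplus\cO(b)$ with $a\ge b$. Then $a$ is the largest $j$
for which these spaces are non-zero, that is,
\[
  a=\begin{cases}
    (d'-1)/2&\text{if $d'$ is odd},\\
    d'/2&\text{if $\cN'$ is a tensor power of $\cN$},\\
    d'/2-1&\text{otherwise}.
  \end{cases}
\]
Since $a+b=d'-2$ by \eqref{eq:Q}, we have $P\cong\Sigma_e$ with $e=a-b$ equal to
$1$, $2$ and $0$ respectively.

Let $C_0\subset\Sigma_e$ be a section with $C_0^2=-e$, and let $f$ be a fiber.
By Theorem~\ref{th:main}, $Y$ lies in the anticanonical class $2C_0+(e+2)f$. A
class $mC_0+nf$ is ample if and only if it is very ample, if and only if $m>0$
and $n>me$ \cite[Corollary V.2.18(a)]{har}. So for $e\le1$ the divisor $Y$ is
very ample, and its complement is affine. For $e=2$ we have $Y\cdot C_0=0$, so
$Y$ is not ample, and the distinct irreducible curves $Y\cong E$ and
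$C_0\cong\bP^1$ are disjoint. Then $L(\cE)$ contains the complete curve $C_0$
and is not quasi-affine.
\end{proof}

\section{Relation to earlier work}\label{se:lit}

The description of $\wL(\cE)$ as $\bP\cQ$, the formula \eqref{eq:K} and the
variety $Y'$ are all due to Chirvasitu \cite[Theorem 2.5, Lemma 4.10 and Theorem
2.10]{chi}. In the notation of that paper,
\begin{itemize}
\item $\cQ$ and $P$ are $\cQ_\beta$ and $\bP_\beta$;
\item $B$ is $E^{(D)}$, via $(z,[s])\mapsto(z,(s)_0-z)$;
\item $\cK$ is $\pi^*\cS/q^*\cS_\beta$, and $\nu$ is $q_{res}$.
\end{itemize}
Theorem~\ref{th:main} therefore contains all four parts of
\cite[Theorem 2.10]{chi}. It also turns the lower bound $d-1$ given there for
the maximal fiber length into an equality. The abstract and introduction of
\cite{chi} summarize the normalization as a projective bundle over a projective
space. The base should be read as $E^{(D)}$, as in the body of that paper: $Y'$
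surjects onto $E$, so it is not rational.

What changes here is that $Y'$ is treated as a subscheme of $E\times P$ with
known equations. This shortens both halves of the original proof, which is the
only earlier one we know of.
\begin{itemize}
\item In \cite[Theorem 2.10]{chi}, birationality is obtained by constructing one
  open set over which the map is \'etale and another over which it is injective.
  Finiteness, the large fibers and the case $d=2$ each have their own argument.
  Here they all come from \eqref{eq:fiber}.
\item In \cite[Proposition 4.12]{chi}, the two coefficients of $[Y]$ are found
  separately. One comes from intersection numbers in the Chow ring of $P$. The
  other requires an auxiliary section of $P\to\bP V$ and its intersections with
  $\zeta$ and $Y$. The push-forward gives both at once, with no test subvarieties
  and no intersection multiplicities to determine.
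\end{itemize}
The computation in \cite{chi} parallels one of Graf von Bothmer and Hulek
\cite[\S8]{bh}. As explained in \cite[\S4]{chi}, their results exhibit $L(\cE)$
as an anticanonical complement in a different projective bundle. For related
compactifications in the setting of principal bundles, see the elliptic zastava
spaces of Finkelberg, Matviichuk and Polishchuk \cite{fmp}.

The tools we use are classical. The pairs $(s,s')$ with a common zero form the
resultant hypersurface of $\cN$ and $\cN'$. Projecting from an incidence variety
is the standard way to prove such a hypersurface irreducible and to find its
degrees; see Gelfand, Kapranov and Zelevinsky \cite[Chapter 3, \S3]{gkz} for very
ample bundles. The formula $[Y]=d\zeta+d'h$ is the form taken on the quotient $P$
by the familiar bidegree $(d',d)$ of the resultant. Likewise, $\cQ$ is the
restriction to $|D|$ of a secant bundle in the sense of Schwarzenberger
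\cite{sch2}, who also studied rank-$2$ bundles as direct images under double
covers \cite{sch1}.

\end{document}
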